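\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hs}{\mathfrak{hs}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\detp}{{\det}'}

\title{All tree amplitudes of Lorentzian $\hs$-IKKT in the local regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all bosonic tree amplitudes of Lorentzian $\hs$-IKKT theory, the
higher-spin gauge theory of the IKKT matrix model on an FLRW quantum spacetime,
in the local 4-dimensional regime. For any number of legs and any spins, the
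amplitude is a single average over the internal 2-sphere, which we evaluate in
closed form. In the MHV sector the integrand is one determinant of Hodges type,
and in general it is a sum of such determinants over the solutions of the
scattering equations. We prove that an amplitude of $n\geq4$ gauge fields is
non-zero precisely when each polarization occurs at least twice, the total spin
is even, and the spins obey the polygon inequalities. The 4-point amplitude
depends at leading order on the motion of the scattering plane relative to the
cosmic frame. We show that no invertible, momentum-dependent mixing of the
higher-spin tower makes it boost invariant.
\end{abstract}

\section{Introduction}

Interacting massless higher-spin ($\hs$) fields in flat space are strongly
constrained by no-go theorems \cite{Weinberg,CM}, which assume Lorentz
invariance. The IKKT matrix model \cite{IKKT} gives a higher-spin theory in which
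this assumption is not built in. On the covariant quantum spacetime $\cM^{1,3}$
of \cite{SS}, its fluctuations are functions on a 2-sphere bundle over an FLRW
cosmology, and the harmonics on the sphere form a ghost-free tower of spinning
fields \cite{noghost}. This is Lorentzian $\hs$-IKKT theory.

Steinacker and Tran studied its interactions at wavelengths far below the
curvature scale. In \cite{ST1} they obtained low-spin vertices and examined the
simplest 4-point process. In \cite{ST2} they developed a spinorial formulation
and computed cubic vertices of total spin $\Lambda\leq6$, some of the associated
3-point amplitudes, and the quartic vertex with $\Lambda=4$. They observed that
vertices with odd $\Lambda$ vanish and that $n$-point amplitudes carry a factor
$e^{-\frac32(n-2)\tau}$, where $\tau$ parametrizes cosmic time. They also expected
higher-spin gauge invariance to restore Lorentz invariance of the amplitudes.
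Later work has concentrated on quantum effects and induced gravity
\cite{ST3,MST,modgrav}, see \cite{review} for a recent account. To our knowledge,
the amplitudes for general spin and multiplicity have remained unknown.

In this paper we compute them. The starting point is that, in the regime of
\cite{ST1,ST2}, the action contains no derivatives along the sphere. One can
therefore sum all Feynman diagrams at a fixed point of the sphere and average
only once, at the end. We obtain the following results:
\begin{itemize}
\item[-] A closed formula for every bosonic tree amplitude, with any number of
gauge fields and scalars of any spin (Theorem \ref{thm:main}). For MHV amplitudes
the sum over diagrams is a single $(n-2)\times(n-2)$ determinant.
\item[-] A necessary and sufficient selection rule for the Yang-Mills sector
(Theorem \ref{thm:selection}). It proves the even-$\Lambda$ rule for all $n$ and
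identifies all the amplitudes that are non-zero.
\item[-] The 4-point amplitude for all spins, and a proof that no transformation
of the tower makes it Lorentz invariant (Theorem \ref{thm:lorentz}). For the
tree-level $S$-matrix in this regime, the expectation above is thus not realized.
\end{itemize}

Several of our tools come from other contexts. A central noncommutativity tensor
which is averaged in the action appears in \cite{DFR,CCZ}. For a fixed tensor, the
relation between noncommutative and ordinary Yang-Mills trees is known
\cite{Filk,Raju,HHJ}, and so is the use of Poisson or Moyal structure constants as
colour factors \cite{MO,SzT}. Our determinant is modelled on Hodges' gravity
formula \cite{Hodges}, and its proof uses the tree expansions of
\cite{FH,GHZ,Frost}.

Section \ref{sec:review} recalls the model, and Section \ref{sec:local} derives
its local action as a scaling limit. Section \ref{sec:amp} computes the
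amplitudes. Section \ref{sec:cons} treats the selection rule and Lorentz
invariance, and Section \ref{sec:disc} discusses the scope of the results. The
supporting lemmas are proved in three appendices:
\begin{itemize}
\item Appendix \ref{app:fiber} evaluates the fiber integrals and decides when
they vanish.
\item Appendix \ref{app:det} proves the determinant identity.
\item Appendix \ref{app:soft} uses soft limits to determine which functions on
the fiber arise from amplitudes.
\end{itemize}

\section{Review of Lorentzian \texorpdfstring{$\hs$}{hs}-IKKT}\label{sec:review}

Here we collect the facts about the model and its background that are needed
below. Derivations can be found in \cite{SS,ST1}.

\paragraph{Notation.} The metric is mostly plus and $\epsilon^{0123}=-1$. We use
$I,J=0,\dots,9$ and $\mu,\nu=0,\dots,3$. All momenta are incoming, and
$s_{ij}=-(p_i+p_j)^2$. Null momenta are written in terms of spinors
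$\rho_i,\tilde\rho_i$, with brackets normalized by
$|\langle ij\rangle[ij]|=|s_{ij}|$. The sign $\doteq$ means equality up to an
overall phase fixed by spinor conventions.

\paragraph{Background spacetime.} In the semi-classical limit, matrices become
functions on the twistor space $\mathbb P^{1,2}$, which is an $S^2$ bundle over
$\cM^{1,3}$. This space is described by functions $y^\mu,t^\mu$ of the form
\begin{equation}
y^\mu=R\cosh\tau\;\hat y^\mu,\qquad t^\mu=\ell_p^{-1}\cosh\tau\;u^\mu,\qquad
\hat y^2=-1,\quad u^2=1,\quad \hat y\cdot u=0 .
\end{equation}
Here $R$ and $\ell_p$ are fixed lengths, $\hat y$ is the cosmic time direction, and
$u$ parametrizes the fiber. The Poisson brackets are
\begin{equation}\label{brackets}
\{t^\mu,y^\nu\}=\sinh\tau\,\eta^{\mu\nu},\qquad
\{y^\mu,y^\nu\}=-R^2\ell_p^2\{t^\mu,t^\nu\}=L_{\rm NC}^2\,\vartheta^{\mu\nu},
\end{equation}
where $L_{\rm NC}^2=R\ell_p\cosh\tau$ and
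\begin{equation}\label{theta}
\vartheta^{\mu\nu}=c_E\,(\hat y^\mu u^\nu-\hat y^\nu u^\mu)
+c_B\,\epsilon^{\mu\nu\rho\sigma}\hat y_\rho u_\sigma,\qquad
c_E=\tanh\tau,\quad c_B=\frac1{\cosh\tau}.
\end{equation}
Note that $c_E^2+c_B^2=1$. The sign of $c_B$ is a choice of orientation and plays
no role. Up to a constant, the symplectic volume form is
$\mho=(\sinh\tau)^{-1}d^4y\,\varpi$, where $\varpi$ is the round measure on $S^2$
with $\int\varpi=1$.

\paragraph{Poisson action.} The bosonic action is
\begin{equation}
S[T]=-\frac1{4g^2}\int\mho\,\Big(\{T^I,T^J\}\{T_I,T_J\}-2m^2\,T^IT_I\Big),
\qquad m^2=\frac3{R^2},
\end{equation}
and $t^I=(t^\mu,0)$ is a stationary point. Fermions do not contribute to bosonic
trees and are omitted. For $T^I=t^I+a^I$ with $a^I$ of compact support, an
integration by parts gives
\begin{align}
S[t+a]-S[t]&=-\frac1{4g^2}\int\mho\,\Big(\mathsf f_{IJ}\mathsf f^{IJ}
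+2\{\{t^\mu,t^\nu\},a_\mu\}\,a_\nu-2m^2a^Ia_I\Big),\label{exact}\\
\mathsf f_{IJ}&=\{t_I,a_J\}-\{t_J,a_I\}+\{a_I,a_J\}.\nonumber
\end{align}
The $a_\mu$ are $\hs$-valued gauge fields, and the other six components are
$\hs$-valued scalars.

\section{Spacetime action in the local regime}\label{sec:local}

The local 4-dimensional regime of \cite{ST1,ST2} consists of wavelengths that are
large compared with $L_{\rm NC}$ and small compared with $R\cosh\tau$. The first
condition allows the use of Poisson brackets. In this section we implement the
second as a scaling limit of \eqref{exact}, and describe the resulting modes.

\subsection{Scaling limit}

Fix a point $y_0$ with $\tau>0$, and use the $SO(1,3)$ isometry to set
$\hat y=(1,\vec0)$ there. From now on $\tau$, $\hat y$ and $\vartheta^{\mu\nu}(u)$
refer to this point. Near $y_0$ we trivialize the bundle with a smooth orthonormal
frame orthogonal to $y$, so that $u$ becomes a unit 3-vector.

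\begin{proposition}\label{prop:limit}
Let $A_I(x,u)$ be smooth with compact support, and put
\[
a_I(y,u)=\varepsilon\,g\,(\sinh\tau)^{-1/2}A_I\big((y-y_0)/\varepsilon,\,u\big).
\]
Then $\varepsilon^{-4}(S[t+a]-S[t])=S_{\rm loc}[A]+O(\varepsilon)$, where
\begin{equation}\label{Sloc}
S_{\rm loc}=-\frac14\int d^4x\int\varpi\,F_{IJ}F^{IJ},\qquad
F_{IJ}=\partial_IA_J-\partial_JA_I+[A_I,A_J].
\end{equation}
Here $\partial_I=0$ for $I\geq4$, and
\begin{equation}\label{kappa}
[A,B]:=\kappa\,\vartheta^{\mu\nu}(u)\,\partial_\mu A\,\partial_\nu B,\qquad
\kappa:=\frac{g\,L_{\rm NC}^2}{(\sinh\tau)^{3/2}} .
\end{equation}
\end{proposition}

\begin{proof}
The Poisson tensor and the density of $\mho$ are smooth, so on the support of $a$
they equal their values at $(y_0,u)$ up to $O(\varepsilon)$. Moreover
$\partial_ya=O(1)$, whereas $a$ and $\partial_ua$ are $O(\varepsilon)$. Hence
\eqref{brackets} gives
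$\mathsf f_{IJ}=g(\sinh\tau)^{1/2}F_{IJ}+O(\varepsilon)$, and the last two terms in
\eqref{exact} are $O(\varepsilon)$. Finally, $d^4y=\varepsilon^4d^4x$.
\end{proof}

The action \eqref{Sloc} is homogeneous under the same scaling, so we may now set
$x=y-y_0$. It is the action whose low-spin components were worked out in
\cite{ST1,ST2}, and by tree amplitudes we always mean those of \eqref{Sloc}.
We have not assumed that $\tau$ is large. At late times
$\kappa\propto L_{\rm NC}^2e^{-3\tau/2}$, which is the coupling found in those papers.

\subsection{Higher-spin modes and Feynman rules}

\paragraph{External states.} The quadratic action is that of a Maxwell field and
six scalars for each $u$. The physical modes are therefore
\begin{equation}
A_I=\epsilon_I\,f(u)\,e^{\im p\cdot x},\qquad p^2=0=\epsilon\cdot p,\qquad
\epsilon\sim\epsilon+p,
\end{equation}
with $f\in C^\infty(S^2)$. A mode has internal spin $\ell$ if $f$ lies in the space
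$\cH_\ell$ of spherical harmonics of degree $\ell$. This space is spanned by
\begin{equation}\label{states}
f(u)=(z\cdot u)^\ell,\qquad z\in\C^3,\quad z\cdot z=0 .
\end{equation}
Writing $z$ as the square of a spinor, one recovers the totally symmetric fiber
monomials $\lambda^{\beta(\ell)}\bar\mu^{\beta(\ell)}$ of \cite{ST2}. A gauge field
has two polarizations $\epsilon^\pm$, and hence $2(2\ell+1)$ states at each $\ell$,
in agreement with \cite{noghost}. The label $\pm$ always refers to the helicity of
$\epsilon$ alone. As in \cite{ST2} we set
\begin{equation}
s_i:=\ell_i+1,\qquad \Lambda:=\sum_{i=1}^n s_i .
\end{equation}
For a gauge field $s_i$ is the spin. We keep the same definition of $\Lambda$ when
scalars are present.

\paragraph{Vertices.} On plane waves, the bracket \eqref{kappa} reads
\begin{equation}
[fe^{\im p\cdot x},f'e^{\im q\cdot x}]=w(p,q)\,ff'\,e^{\im(p+q)\cdot x},\qquad
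w(p,q)=-\kappa\,\vartheta(p,q),
\end{equation}
where, by \eqref{theta},
\begin{equation}\label{W}
\vartheta(p,q):=\vartheta^{\mu\nu}p_\mu q_\nu=u\cdot W(p,q),\qquad
W(p,q)=c_E\,(q^0\vec p-p^0\vec q\,)+c_B\,\vec p\times\vec q .
\end{equation}
We abbreviate $\vartheta_{ij}=\vartheta(p_i,p_j)$, and similarly for $w$ and $W$.
The vertices of \eqref{Sloc} are those of 10-dimensional Yang-Mills theory with
4-dimensional momenta, with each structure constant replaced by a factor $w$ and
with one fiber integral per vertex. In Feynman gauge, the propagator is the usual
one times the identity on $L^2(S^2)$.

\section{Tree-level scattering amplitudes}\label{sec:amp}

In this section we sum the tree diagrams and then specialize to three and four
points. We write $\im\cM_n$ for the sum of amputated trees, without the momentum
delta function. For $n\geq4$ the momenta are real and generic, and for $n=3$ they
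are complex.

\subsection{Reduction to a single fiber integral}

\paragraph{Yang-Mills input.} Let $\pi=(\pi_1,\dots,\pi_n)$ run over the orderings
with $\pi_1=1$ and $\pi_n=n$. We use three standard results on Yang-Mills trees.

(i) Antisymmetry and the Jacobi identity alone bring the amplitude with colours
$X_1,\dots,X_n$ to the form \cite{DDM}
\begin{equation}\label{DDM}
\sum_\pi\big([\dots[[X_1,X_{\pi_2}],X_{\pi_3}],\dots,X_{\pi_{n-1}}]\,\big|\,X_n\big)\,
\cA(\pi).
\end{equation}
Here $(\cdot|\cdot)$ is the invariant form, and the colour-ordered amplitudes
$\cA(\pi)$ do not depend on the gauge algebra. We normalize them by \eqref{DDM} and
the Lagrangian $-\frac14(F_{IJ}|F^{IJ})$.

(ii) For $n\geq4$ gluons, $\cA$ vanishes unless each helicity occurs at least twice.
If exactly two legs $a,b$ have negative helicity (the MHV case), then \cite{PT,BG}
\begin{equation}\label{PT}
\cA(\pi)\doteq\frac{2^{(n-2)/2}\,\langle ab\rangle^4}
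{\langle\pi_1\pi_2\rangle\cdots\langle\pi_n\pi_1\rangle},
\end{equation}
with a phase that is independent of $\pi$.

(iii) For 2-spinors $\sigma_i$ let $(ij)=\sigma_i^1\sigma_j^2-\sigma_i^2\sigma_j^1$.
For arbitrary 10-dimensional polarizations \cite{CHY,DG},
\begin{equation}\label{CHY}
\cA(\pi)=\sum_{\sigma}\frac{\mathcal I_n(\sigma)}{(\pi_1\pi_2)\cdots(\pi_n\pi_1)} .
\end{equation}
The sum is over the $(n-3)!$ inequivalent solutions $\sigma_i=(1,r_i)$ of the
scattering equations $\mathcal E_i:=\sum_{j\neq i}p_i\cdot p_j/(r_i-r_j)=0$, and the
weight $\mathcal I_n$ does not depend on $\pi$.\footnote{Up to a numerical constant,
$\mathcal I_n=\mathrm{Pf}'\Psi/\detp H$. With $r_{ij}=r_i-r_j$, the matrix
$\Psi=\left(\begin{smallmatrix}\mathsf A&-\mathsf C^T\\ \mathsf C&\mathsf B\end{smallmatrix}\right)$
has $\mathsf A_{ij}=p_i\cdot p_j/r_{ij}$, $\mathsf B_{ij}=\epsilon_i\cdot\epsilon_j/r_{ij}$,
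$\mathsf C_{ij}=\epsilon_i\cdot p_j/r_{ij}$ for $i\neq j$, while
$\mathsf A_{ii}=\mathsf B_{ii}=0$ and $\mathsf C_{ii}=-\sum_{j\neq i}\mathsf C_{ij}$.
Then $\mathrm{Pf}'\Psi$ is the Pfaffian without rows and columns $1,2$, divided by
$r_{12}$. Similarly, $\detp H$ is the determinant of
$H_{ij}=\partial\mathcal E_i/\partial r_j$ without rows and columns $1,2,3$, divided
by $(r_{12}r_{23}r_{31})^2$.}

\begin{proposition}\label{prop:fiber}
For external states $(p_i,\epsilon_i,f_i)$,
\begin{equation}\label{fiber}
\cM_n=\int\varpi\;M_n(u)\prod_{i=1}^nf_i(u),\qquad
M_n(u)=\sum_\pi c_\pi(u)\,\cA(\pi),
\end{equation}
where
\begin{equation}\label{cpi}
c_\pi=\prod_{m=2}^{n-1}w\big(p_{\pi_1}+\dots+p_{\pi_{m-1}},\,p_{\pi_m}\big).
\end{equation}
\end{proposition}

\begin{proof}
For a real orthonormal basis $Y_a$ of harmonics, completeness gives
$\sum_a\int\varpi\,FY_a\int\varpi\,Y_aG=\int\varpi\,FG$. Each propagator therefore
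merges the fiber integrals at its two ends, and a connected tree has only one. At
fixed $u$ the diagram is a Yang-Mills diagram with structure constants $w$. Since $w$
is bilinear and antisymmetric, it satisfies $w(p,q)=w(q,r)$ whenever $p+q+r=0$.
For arbitrary $p,q,r$ it also satisfies
\[
w(p,q)\,w(p+q,r)+w(q,r)\,w(q+r,p)+w(r,p)\,w(r+p,q)=0 .
\]
These are total antisymmetry and the Jacobi identity, so \eqref{DDM} applies. The
nested bracket in \eqref{DDM} equals \eqref{cpi}.
\end{proof}

Thus $M_n(u)$ is $\kappa^{n-2}$ times a homogeneous polynomial of degree $n-2$ in
$u$. It inherits from $\cA$ the invariance under $\epsilon_i\to\epsilon_i+p_i$. This
proves on-shell gauge invariance for every member of the tower.

\paragraph{Remark.} The matrix model is usually taken to truncate the tower at a
large internal spin $\mathtt J$. The two sides of an internal line are polynomials in
$u$ whose degrees add up to $\sum_i\ell_i+n-2=\Lambda-2$. Only internal spins
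$\ell\leq\Lambda/2-1$ are therefore exchanged, and the truncation has no effect on
\eqref{fiber} as long as $\Lambda\leq2\mathtt J+2$.

\subsection{Determinant formula}

The sum over orderings in \eqref{fiber} can be done. Given pairwise independent
spinors $\sigma_1,\dots,\sigma_n$, define the symmetric matrix $\Phi(\sigma;u)$ by
\begin{equation}\label{Phi}
\Phi_{ij}=\frac{\vartheta_{ij}}{(ij)}\quad(i\neq j),\qquad
\Phi_{ii}=-\sum_{j\neq i}\frac{\vartheta_{ij}}{(ij)}\frac{(j\zeta)}{(i\zeta)} .
\end{equation}
It does not depend on the reference spinor $\zeta$, see Appendix \ref{app:det}.
Its reduced determinant is
\begin{equation}
\detp\Phi:=\frac{\det\,(\Phi_{ij})_{2\leq i,j\leq n-1}}{(1n)^2}.
\end{equation}

\begin{theorem}\label{thm:main}
For any $n\geq3$ gauge fields and scalars,
\begin{equation}\label{general}
M_n(u)=-\kappa^{n-2}\sum_\sigma\mathcal I_n(\sigma)\,\detp\Phi(\sigma;u).
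\end{equation}
For gauge fields in the MHV configuration this reduces to
\begin{equation}\label{MHV}
M_n(u)\doteq(\sqrt2\,\kappa)^{n-2}\,\langle ab\rangle^4\,\detp\Phi(\rho;u).
\end{equation}
For the states \eqref{states}, the amplitude vanishes if $\Lambda$ is odd. If
$\Lambda$ is even, then
\begin{equation}\label{allspin}
\boxed{\;\cM_n=\frac1{(\Lambda-1)!}\;\Delta_u^{\Lambda/2-1}
\Big(M_n(u)\prod_{i=1}^n(z_i\cdot u)^{\ell_i}\Big)\;}
\end{equation}
where $\Delta_u$ is the flat Laplacian on $\mathbb R^3$, acting on the homogeneous
polynomial in brackets.
\end{theorem}

\begin{proof}
Insert \eqref{CHY} or \eqref{PT} into \eqref{fiber}. In both cases the sum over
$\pi$ is the one evaluated in Lemma \ref{lem:det}, which gives \eqref{general} and
\eqref{MHV}. The integrand of \eqref{fiber} is homogeneous of degree $\Lambda-2$, so
the remaining statements follow from Lemma \ref{lem:average}.
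\end{proof}

The conjugate MHV amplitudes follow from \eqref{MHV} by replacing $\rho$ with
$\tilde\rho$. Lemma \ref{lem:average} also combines all spins into one generating
function,
\begin{equation}
\sum_{\ell_1,\dots,\ell_n\geq0}\frac{\cM_n}{\ell_1!\cdots\ell_n!}
=M_n\Big(\frac{\partial}{\partial Z}\Big)\,
\frac{\sinh\sqrt{Z\cdot Z}}{\sqrt{Z\cdot Z}}\,\bigg|_{Z=z_1+\dots+z_n}.
\end{equation}

\subsection{Three- and four-point amplitudes}

\paragraph{Three points.} Here $M_3=-\kappa\,(W_{12}\cdot u)\,\cA(1,2,3)$. Let
$\Lambda$ be even, and put $d_i=\Lambda/2-s_i$ and $z_{ij}=z_i\cdot z_j$. Suppose that
$W_{12}$ is paired with $z_1$ in \eqref{wick}. The numbers of pairs
$z_{23},z_{31},z_{12}$ must then be $d_1,d_2-1,d_3-1$. Counting these pairings gives
\begin{equation}\label{three}
\cM_3=-\kappa\,\cA(1,2,3)\,\frac{\ell_1!\,\ell_2!\,\ell_3!}{(\Lambda-1)!!}
\sum_{\rm cyclic}(W_{12}\cdot z_1)\,
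\frac{z_{23}^{d_1}\,z_{31}^{d_2-1}\,z_{12}^{d_3-1}}{d_1!\,(d_2-1)!\,(d_3-1)!},
\end{equation}
where $W_{12}=W_{23}=W_{31}$, and terms with a negative exponent are omitted. The
fiber integral does not use the mass shell. Replacing $\cA(1,2,3)$ by the off-shell
Yang-Mills vertex therefore gives the cubic vertex for all spins.

\paragraph{Remark.} On the two branches of 3-point kinematics, $p_1\wedge p_2$ is
self-dual or anti-self-dual, so that
\begin{equation}\label{W3}
W_{12}=(c_E\pm\im c_B)\,(p_2^0\,\vec p_1-p_1^0\,\vec p_2)\neq0 .
\end{equation}
The $(++-)$ and $(--+)$ couplings thus have the same modulus. The chiral pattern
reported in \cite{ST2} for a projected massless sector does not extend to the full
physical spectrum.

\paragraph{Four points.} The momenta span a 3-dimensional Lorentzian subspace. Let
$\xi=(\xi^0,\vec\xi\,)$ be its space-like unit normal, and write $\xi^0=\sinh\chi$.
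Then $\chi$ is the rapidity of the scattering plane along its normal, measured in the
cosmic frame.

\begin{proposition}\label{prop:four}
For arbitrary bosonic external states,
\begin{equation}\label{four}
\cM_4=-\frac{\kappa^2}4\,s_{12}s_{23}\,\cA(1,2,3,4)\int\varpi\;Q_\xi\,f_1f_2f_3f_4,
\qquad Q_\xi(u)=|\vec\xi\times u|^2-c_B^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{fiber} and the relation $s_{13}\cA(1,3,2,4)=s_{12}\cA(1,2,3,4)$ \cite{BCJ},
\[
M_4=\kappa^2\,\frac{\cA(1,2,3,4)}{s_{13}}
\big(s_{13}\vartheta_{12}\vartheta_{34}+s_{12}\vartheta_{13}\vartheta_{24}\big).
\]
Momentum conservation gives $\vartheta_{34}=\vartheta_{23}-\vartheta_{31}$ and
$\vartheta_{24}=\vartheta_{12}-\vartheta_{23}$. The last factor then becomes
\[
s_{12}\vartheta_{23}\vartheta_{31}+s_{23}\vartheta_{31}\vartheta_{12}
+s_{13}\vartheta_{12}\vartheta_{23}=-v^2,\qquad
v:=\vartheta_{23}\,p_1+\vartheta_{31}\,p_2+\vartheta_{12}\,p_3 .
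\]
The vector $v$ is trilinear and alternating in $p_1,p_2,p_3$, whose Gram determinant
is $-s_{12}s_{23}s_{13}/4$. For an orthonormal basis $e_0,e_1,e_2$ of their span, it
follows that
\[
v^2=\tfrac14s_{12}s_{23}s_{13}
\big(\vartheta(e_0,e_1)^2+\vartheta(e_0,e_2)^2-\vartheta(e_1,e_2)^2\big).
\]
Rotate so that $\xi=(\sinh\chi,0,0,\cosh\chi)$. Take $e_0=(\cosh\chi,0,0,\sinh\chi)$,
with $e_1,e_2$ along the first two spatial axes. Then \eqref{W} gives
$\vartheta(e_1,e_2)=c_Bu_3$ and
\[
\vartheta(e_0,e_1)=-c_Eu_1\cosh\chi+c_Bu_2\sinh\chi,\qquad
\vartheta(e_0,e_2)=-c_Eu_2\cosh\chi-c_Bu_1\sinh\chi .
\]
Using $c_E^2+c_B^2=1=u^2$, the combination of squares equals
$(u_1^2+u_2^2)\cosh^2\chi-c_B^2=Q_\xi$.
\end{proof}

As a check, take legs $1,2$ to be scalars of one flavour and legs $3,4$ scalars of
another. There is one exchange diagram and one contact term, and they add up to
\[
M_4=\kappa^2\Big(\frac{s_{23}-s_{13}}{s_{12}}\,\vartheta_{12}\vartheta_{34}
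-\vartheta_{13}\vartheta_{24}-\vartheta_{23}\vartheta_{14}\Big)
=\frac{2\kappa^2v^2}{s_{12}} .
\]
Hence
\begin{equation}\label{scalar}
\cM_4^{\rm scalar}=\frac{\kappa^2}2\,s_{13}s_{23}\int\varpi\;Q_\xi\,f_1f_2f_3f_4 ,
\end{equation}
which agrees with \eqref{four}, since in this case $\cA(1,2,3,4)=-2s_{13}/s_{12}$.

\section{Selection rule and Lorentz invariance}\label{sec:cons}

We now use these formulas to decide which amplitudes are non-zero, and which Lorentz
transformations leave them invariant.

\subsection{Selection rule}

\begin{theorem}\label{thm:selection}
Consider $n\geq4$ gauge fields with given polarizations $\pm$ and spins $s_i\geq1$.
As a function of the momenta and of $f_i\in\cH_{s_i-1}$, the amplitude $\cM_n$ is not
identically zero if and only if
\begin{itemize}
\item[(a)] each polarization occurs at least twice,
\item[(b)] $\Lambda$ is even, and
\item[(c)] $s_i\leq\sum_{j\neq i}s_j$ for every $i$.
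\end{itemize}
The same holds for $n=3$, with (a) replaced by the condition that both polarizations
occur.
\end{theorem}

\begin{proof}
If (a) fails, all $\cA(\pi)$ vanish. Assume (a), and let $\cP_d$ be the space of
homogeneous polynomials of degree $d$ in $u$. By Lemma \ref{lem:span}, the
polynomials $M_n(u)$ span $\cP_{n-2}$ as the momenta vary. This space is also spanned
by products of $n-2$ linear forms $z\cdot u$ with $z$ null. By \eqref{fiber}, the
amplitude is therefore non-zero exactly when the integral in Lemma \ref{lem:nonzero}
can be non-zero for the degrees
\[
(\ell_1,\dots,\ell_n,\underbrace{1,\dots,1}_{n-2}).
\]
These add up to $\Lambda-2$. So $\Lambda$ must be even, and each degree must be at most
$\Lambda/2-1$. For the degrees equal to $1$ this is automatic, because an even
$\Lambda\geq n$ is at least $4$. For $\ell_i=s_i-1$ it reads $2s_i\leq\Lambda$, which
is (c).
\end{proof}

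This agrees with the cubic vertices listed in \cite{ST2}. The spins $(2,1,1)$,
$(3,2,1)$ and $(2,2,2)$ are allowed. The cases $(1,1,1)$, $(2,2,1)$ and $(3,1,1)$
violate (b), and $(4,1,1)$ violates (c). For the lowest-spin gauge field, the theorem
shows that the amplitudes satisfying (a) vanish for every odd $n$ and are non-zero for
every even $n$.

\subsection{Lorentz invariance}

\paragraph{Lowest spin.} Set $f_i=1$ in \eqref{four}. Since
$|\vec\xi\,|=\cosh\chi$, we find for instance
\begin{equation}\label{lowest}
\cM_4(1^-,2^-,3^+,4^+)\doteq\frac{\kappa^2}2\,\langle12\rangle^2[34]^2
\Big(\frac23\cosh^2\chi-\frac1{\cosh^2\tau}\Big).
\end{equation}
Normalizing $\xi^\mu\propto\epsilon^{\mu\nu\rho\sigma}p_{1\nu}p_{2\rho}p_{3\sigma}$
gives
\begin{equation}
\cosh^2\chi=1+\frac{4\,\big(\vec p_1\cdot(\vec p_2\times\vec p_3)\big)^2}
{s_{12}s_{23}s_{13}} .
\end{equation}
Take a process whose centre of mass is at rest in the cosmic frame, and boost it
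normal to the scattering plane. At late times the modulus of its amplitude is
multiplied by $\cosh^2\chi$. The small coupling $\kappa^2$ suppresses the amplitude as
a whole, but it does not suppress this ratio.

\paragraph{Mixing of the tower.} Equation \eqref{lowest} is gauge invariant and
includes all higher-spin exchanges. It does not yet exclude Lorentz invariance,
because a boost could map the mode $f=1$ to a superposition of higher spins. We
therefore allow an arbitrary action on the tower.

A transformation that commutes with $SO(6)$, as gauge and spacetime transformations
do, cannot mix the scalars with other fields. By Schur's lemma it acts in the same way
on all six flavours. It is thus enough to examine \eqref{scalar}.

\begin{theorem}\label{thm:lorentz}
Let $\sL$ be a proper orthochronous Lorentz transformation. Suppose that for every
real null momentum $p\neq0$ there is a linear bijection $U_p$ of $C^\infty(S^2)$ such
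that
\begin{equation}\label{inv}
\cM_4^{\rm scalar}(\sL p_i;\,U_{p_i}f_i)=\cM_4^{\rm scalar}(p_i;\,f_i)
\end{equation}
for all $f_i$ and all real kinematics with $s_{12}s_{23}s_{13}\neq0$. Then
$\sL\hat y=\hat y$, so $\sL$ is a rotation in the cosmic frame.
\end{theorem}

We do not assume that $U_p$ is unitary or continuous in $p$, or that it obeys a group
law. Conversely, every rotation satisfies \eqref{inv} with $U_pf=f\circ\sL^{-1}$.

\begin{proof}
\emph{Step 1: $U_p$ is multiplicative up to a weight.} Write $U_i=U_{p_i}$ and
$b_i=U_i1$. By \eqref{scalar}, the hypothesis reads
\begin{equation}\label{inv2}
\int\varpi\;Q_{\sL\xi}\prod_{i=1}^4U_if_i=\int\varpi\;Q_\xi\prod_{i=1}^4f_i .
\end{equation}
The right side does not change under $(f_1,f_2)\to(f_1f_2,1)$. The product
$U_3f_3\,U_4f_4$ is an arbitrary smooth function, and $Q_{\sL\xi}\neq0$ on a dense
subset of $S^2$. Therefore
\begin{equation}\label{mult}
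U_1f_1\;U_2f_2=b_2\,U_1(f_1f_2).
\end{equation}
Choosing $f_1,f_2$ with $U_1f_1=U_2f_2=1$ shows that $b_2$ has no zeros. By symmetry,
no $b_i$ has zeros. Setting $f_1=1$ in \eqref{mult} gives
$b_1^{-1}U_1=b_2^{-1}U_2=:\varphi$. Dividing \eqref{mult} by $b_1b_2$ then gives
$\varphi(f_1)\varphi(f_2)=\varphi(f_1f_2)$.

\emph{Step 2: $\varphi$ comes from a single diffeomorphism.} Any two non-parallel null
momenta occur as $p_1,p_2$ in an admissible configuration. Indeed, one can take $p_3$
along a generic null direction and fix its scale by $(p_1+p_2+p_3)^2=0$. Any two null
momenta are non-parallel to some third one, so $\varphi$ is the same for all $p$.

For each $u$, the map $f\mapsto\varphi(f)(u)$ is a non-zero multiplicative linear
functional. The functions in its kernel have a common zero. Otherwise, by compactness,
the kernel would contain an invertible finite sum $\sum_a|f_a|^2$. The functional is
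therefore evaluation at a point $\gamma(u)$. Applying $\varphi$ and $\varphi^{-1}$ to
the coordinate functions shows that $\gamma$ is a diffeomorphism of $S^2$.

\emph{Step 3: comparison of zeros.} Let $\mathcal J>0$ be the absolute Jacobian of
$\gamma$. A change of variables in \eqref{inv2} gives
\[
b_1b_2b_3b_4\,Q_{\sL\xi}=\mathcal J\;Q_\xi\circ\gamma .
\]
Every space-like unit vector $\xi$ is the normal of some configuration. The sets
$\mathcal Z_u=\{\xi:\xi^2=1,\ Q_\xi(u)=0\}$ thus obey
$\sL\mathcal Z_{\gamma(u)}=\mathcal Z_u$.

Let $\Pi_u$ be the time-like plane spanned by $\hat y$ and $u$, and split
$\xi=\xi_\parallel+\xi_\perp$ with respect to it. Then $Q_\xi(u)=\xi_\perp^2-c_B^2$.
So $\mathcal Z_u$ is the product of the circle $\xi_\perp^2=c_B^2$ and the hyperbola
$\xi_\parallel^2=c_E^2$. Its asymptotic directions are the two null lines of $\Pi_u$,
and these span $\Pi_u$. Hence $\sL\Pi_{\gamma(u)}=\Pi_u$. All of these planes contain
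$\hat y$, so
\[
\sL\hat y\in\bigcap_{u\in S^2}\Pi_u=\mathbb R\,\hat y .
\]
Since $\sL$ is orthochronous, $\sL\hat y=\hat y$.
\end{proof}

\paragraph{Remark.} The proof is unchanged if the two sides of \eqref{inv2} differ by
a non-zero kinematic factor. It therefore applies also to the $(--++)$ amplitude of
the Yang-Mills sector, for maps that preserve the polarization label.

The theorem is compatible with the $SO(1,3)$ covariance of the model, which transforms
$\hat y$ together with the momenta. It is also compatible with the covariant form of
certain low-derivative vertices found in \cite{ST1}. It shows that no such
reorganization of the tower makes the complete 4-point amplitude boost invariant at a
given point of the background.

\section{Discussion}\label{sec:disc}

We have reduced the bosonic tree-level $S$-matrix of the local action \eqref{Sloc} to
determinants and one elementary average. This extends the low-spin results of
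\cite{ST1,ST2} to all spins and multiplicities. The overall factor $\kappa^{n-2}$
confirms their late-time scaling, and Theorem \ref{thm:selection} shows exactly when
its coefficient is non-zero in the Yang-Mills sector. Theorem \ref{thm:lorentz}
explains why these non-trivial amplitudes do not conflict with \cite{Weinberg,CM}:
boosts are not symmetries of the $S$-matrix.

The background entered the amplitudes only through $\kappa$ and \eqref{theta}, and the
proofs hold for any real $c_E\neq0$ and $c_B$ with $c_E^2+c_B^2=1$. The two terms in
\eqref{theta} span the bivectors that are invariant under rotations about $u$. Our
results therefore apply to any other isotropic background whose local action has the
form \eqref{Sloc} with $c_E\neq0$.

Like \cite{ST1,ST2}, we have worked on a single brane, with Poisson brackets, and at
leading order in the ratio of wavelength to curvature radius at fixed spin. We have not
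constructed an $S$-matrix on the curved spacetime. Theorem \ref{thm:lorentz} makes no
statement about the non-abelian interactions on stacks of branes \cite{ST3}, or about
the gravitational action induced at one loop \cite{MST}. Comparing the size of
\eqref{lowest} with those interactions would show how much this Lorentz violation
matters in a realistic setting.

\appendix

\section{Fiber integrals}\label{app:fiber}

This appendix evaluates averages of polynomials over $S^2$. The first lemma is
classical, and its pairing form is also used in \cite{ST1}.

\begin{lemma}\label{lem:average}
Let $P$ be a homogeneous polynomial of degree $D$ on $\mathbb R^3$. If $D$ is odd, then
$\int\varpi\,P=0$. If $D$ is even, then $\int\varpi\,P=\Delta_u^{D/2}P/(D+1)!$, and for
$v_a\in\C^3$
\begin{equation}\label{wick}
\int\varpi\prod_{a=1}^D(v_a\cdot u)=\frac1{(D+1)!!}
\sum_{\rm pairings}\ \prod_{\{a,b\}}v_a\cdot v_b .
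\end{equation}
Moreover, $\int\varpi\,e^{Z\cdot u}=\sinh\sqrt{Z\cdot Z}/\sqrt{Z\cdot Z}$.
\end{lemma}

\begin{proof}
The odd case follows from $u\to-u$. For even $D$ and real $Z$,
\[
\int\varpi\,(Z\cdot u)^D=\frac{|Z|^D}2\int_{-1}^1c^D\,dc=\frac{(Z\cdot Z)^{D/2}}{D+1}.
\]
This agrees with both formulas, since $\Delta_u^{D/2}(Z\cdot u)^D=D!\,(Z\cdot Z)^{D/2}$
and there are $(D-1)!!$ pairings. The general case follows by polarization. Summing
over $D$ with weight $1/D!$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $k_1,\dots,k_m\geq0$ be integers with sum $D$. There are null vectors
$z_a\in\C^3$ with $\int\varpi\prod_a(z_a\cdot u)^{k_a}\neq0$ if and only if $D$ is even
and $k_a\leq D/2$ for all $a$.
\end{lemma}

\begin{proof}
For odd $D$ the integral vanishes. If some $k_a>D/2$, then every pairing in
\eqref{wick} contains the factor $z_a\cdot z_a=0$.

For the converse, take $z_a=(1-x_a^2,\ \im(1+x_a^2),\ 2x_a)$ with distinct real $x_a$.
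Then $z_a\cdot z_b=-2(x_a-x_b)^2$, so all non-zero terms in \eqref{wick} have the same
sign, and it suffices to exhibit one. List the $D$ vectors with equal ones adjacent,
and pair position $j$ with position $j+D/2$. Since $k_a\leq D/2$, no vector is paired
with a copy of itself.
\end{proof}

\section{The determinant identity}\label{app:det}

This appendix performs the sum over orderings. We first note that \eqref{Phi} does not
depend on $\zeta$. By the Schouten identity, the difference
\[
\frac{(j\zeta)}{(ij)(i\zeta)}-\frac{(j\zeta')}{(ij)(i\zeta')}
\]
is independent of $j$, and $\sum_j\vartheta_{ij}=0$ by momentum conservation.

\begin{lemma}\label{lem:det}
If $\sum_ip_i=0$ and the $\sigma_i$ are pairwise independent, then
\begin{equation}\label{detid}
\sum_\pi\frac{c_\pi(u)}{(\pi_1\pi_2)(\pi_2\pi_3)\cdots(\pi_n\pi_1)}
=-\kappa^{n-2}\,\detp\Phi(\sigma;u).
\end{equation}
\end{lemma}

\begin{proof}
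Both sides are $SL(2,\C)$ invariant and homogeneous of degree $-2$ in each $\sigma_i$.
We may thus take $\sigma_n=(0,1)$ and $\sigma_i=(1,r_i)$ for $i<n$, so that $(in)=1$
and $(ij)=r_j-r_i$. The left side becomes
\begin{equation}\label{lhs}
-\sum_\pi\ \prod_{m=2}^{n-1}\frac{\sum_{k<m}w_{\pi_k\pi_m}}{r_{\pi_m}-r_{\pi_{m-1}}}.
\end{equation}
Expanding the numerators assigns to each $i\in\{2,\dots,n-1\}$ a parent $i'$ that
precedes it. The terms are thus labelled by a tree $\mathcal T$ on $\{1,\dots,n-1\}$,
rooted at $1$, together with an ordering in which every parent precedes its children.
Call such an ordering compatible. For each tree,
\begin{equation}\label{treeid}
\sum_{\pi\ \rm compatible}\ \prod_{m=2}^{n-1}\frac1{r_{\pi_m}-r_{\pi_{m-1}}}
=\prod_{i=2}^{n-1}\frac1{r_i-r_{i'}} .
\end{equation}
This known identity (cf.\ \cite{GHZ,Frost}) follows by induction on the number of
vertices. Remove a leaf $i\neq1$, fix a compatible ordering of the other vertices, and
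reinsert $i$ anywhere after $i'$. Inserting it between neighbours $a$ and $b$
multiplies the term by
\[
\frac{r_b-r_a}{(r_i-r_a)(r_b-r_i)}=\frac1{r_i-r_a}-\frac1{r_i-r_b}.
\]
Inserting it after the last vertex $a$ multiplies the term by $1/(r_i-r_a)$. The sum of
these factors telescopes to $1/(r_i-r_{i'})$, which proves \eqref{treeid}.

Hence \eqref{lhs} equals
$-\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}w_{ij}/(ij)$, where the edge weights
$w_{ij}/(ij)=-\kappa\Phi_{ij}$ are symmetric. By Kirchhoff's matrix-tree theorem, the
sum over $\mathcal T$ is the determinant of the weighted Laplacian on
$\{1,\dots,n-1\}$ with row and column $1$ removed. Choosing $\zeta=\sigma_n$ in
\eqref{Phi} shows that this Laplacian is $(\kappa\Phi_{ij})_{i,j<n}$. Since $(1n)=1$,
we obtain \eqref{detid}.
\end{proof}

\section{Soft limits and the span of the amplitudes}\label{app:soft}

This appendix supplies the step in Theorem \ref{thm:selection} that excludes
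accidental cancellations. We identify elements of $\cP_d$ with their restrictions to
$S^2$.

\begin{lemma}\label{lem:span}
Fix polarizations obeying condition (a) of Theorem \ref{thm:selection}. As the momenta
vary, the polynomials $M_n(u)$ span $\cP_{n-2}$.
\end{lemma}

\begin{proof}
Call the span $V_n$. It is finite-dimensional, and hence closed under limits. For $n=3$
it is non-zero by \eqref{W3} and invariant under rotations, so $V_3=\cP_1$.

For $n=4$ it is spanned by the $Q_\xi$. Varying $\chi$ at a fixed direction $\vec e$ of
$\vec\xi$ shows that $1-(\vec e\cdot u)^2\in V_4$ for every unit vector $\vec e$. The sum
of these functions over an orthonormal basis is $2$. Thus $V_4$ contains every
$(\vec e\cdot u)^2$, and $V_4=\cP_2$.

Every other admissible configuration arises from $(--++)$ by adding legs. So let
$n\geq4$, assume $V_n=\cP_{n-2}$, and add a leg with either polarization $\epsilon$ and
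with momentum $\delta\,q$, where $\delta\to0$.

\emph{Soft limit.} Put $E_j=\epsilon\cdot p_j/q\cdot p_j$ and
$P_m=p_{\pi_1}+\dots+p_{\pi_m}$. Insert the new leg after position $m$ of $\pi$. By the
soft gluon theorem \cite{BGsoft}, at leading order this multiplies $\cA(\pi)$ by
$\delta^{-1}(E_{\pi_m}-E_{\pi_{m+1}})$, up to a universal non-zero constant. At leading
order it also multiplies $c_\pi$ by $\delta\,w(P_m,q)$. Summation by parts, together
with $P_{n-1}=-p_n$, gives
\[
\sum_{m=1}^{n-1}w(P_m,q)\,(E_{\pi_m}-E_{\pi_{m+1}})=\sum_{j=1}^nw(p_j,q)\,E_j ,
\]
which is independent of $\pi$. Up to a non-zero constant, therefore,
\begin{equation}\label{soft}
\lim_{\delta\to0}M_{n+1}(u)=\big(u\cdot\mathcal S(q)\big)\,M_n(u),\qquad
\mathcal S(q)=\sum_{j=1}^nW(q,p_j)\,\frac{\epsilon\cdot p_j}{q\cdot p_j}.
\end{equation}

\emph{The vectors $\mathcal S(q)$ span $\C^3$.} Keep the $p_j$ fixed. Write
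$\hat p_j=\vec p_j/p_j^0$ and $\hat q=\vec q/q^0$, and choose $\epsilon^0=0$. Let
$\vec\epsilon_j$ be the unit circular polarization vector of the soft leg at
$\hat q=\hat p_j$. We approach this direction along
\[
\hat q=\hat p_j\cos\alpha+\vec e_\phi\sin\alpha,\qquad
\vec e_\phi=\frac{e^{-\im\phi}\,\vec\epsilon_j+e^{\im\phi}\,\vec\epsilon_j^{\,*}}{\sqrt2},
\qquad\alpha\to0 .
\]
At leading order in $\alpha$,
\begin{gather*}
W(q,p_j)=\alpha\,q^0p_j^0\,(c_E\,\vec e_\phi+c_B\,\vec e_\phi\times\hat p_j),\\
\epsilon\cdot p_j=-\alpha\,p_j^0\,e^{\im\phi}/\sqrt2,\qquad
q\cdot p_j=-\alpha^2q^0p_j^0/2 .
\end{gather*}
The $j$th term of $\mathcal S$ thus tends to
$\sqrt2\,p_j^0\,e^{\im\phi}(c_E\,\vec e_\phi+c_B\,\vec e_\phi\times\hat p_j)$, while the
other terms have limits that are independent of $\phi$. Since
$\vec\epsilon_j^{\,*}\times\hat p_j=\pm\im\,\vec\epsilon_j^{\,*}$, the coefficient of
$e^{2\im\phi}$ in the limit of $\mathcal S$ is
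\[
p_j^0\,(c_E\pm\im c_B)\,\vec\epsilon_j^{\,*}\neq0 .
\]
Each $\vec\epsilon_j^{\,*}$ therefore lies in the span of the $\mathcal S(q)$. For generic
momenta the directions $\hat p_j$ are distinct, so these vectors define distinct points
of the smooth conic $z\cdot z=0$ in $\mathbb{CP}^2$. Any three of them are linearly
independent, and hence they span $\C^3$.

By \eqref{soft}, $V_{n+1}$ contains all products of an element of $\cP_1$ with an element
of $V_n=\cP_{n-2}$. These products span $\cP_{n-1}$, which completes the induction.
\end{proof}

\end{document}
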